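\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}[equation]{Theorem}
\newtheorem{Le}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\den}[1]{\langle #1\rangle}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{\bf Homogeneous invertible metric spaces need not be snowflakes of symmetric boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract.} We construct a metric on the plane that is uniformly bilipschitz homogeneous and admits a quasi-inversion, but is nowhere bilipschitz to a snowflake of the Euclidean metric. This disproves a conjecture of Freeman and Le Donne.}

\medskip
\noindent
{\small {\bf Mathematics Subject Classification (2020).} 30L10, 30C62.}

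\section{Introduction}\label{s1}

This paper concerns metric spaces that look the same, up to bounded distortion, from each of their points and from infinity.

Let $(X,d)$ be an unbounded metric space. It is \emph{uniformly bilipschitz homogeneous} if there is an $L\ge1$ such that any point can be sent to any other by an $L$-bilipschitz homeomorphism of $X$. It is \emph{quasi-invertible} if there are $p\in X$, $L\ge 1$ and a homeomorphism $\sigma$ of $X\setminus\{p\}$ with
\[
\frac1L\,\frac{d(x,y)}{d(x,p)d(y,p)}\le d(\sigma x,\sigma y)\le L\,\frac{d(x,y)}{d(x,p)d(y,p)} .
\]
A \emph{snowflake} of $(X,d)$ is a space $(X,d^\alpha)$ with $0<\alpha\le1$.

The parabolic boundaries of the noncompact rank one symmetric spaces have both properties, and so do their snowflakes. These boundaries are the Euclidean spaces and the complex, quaternionic and octonionic Heisenberg groups. Freeman and Le Donne conjectured that every locally compact connected space with both properties is bilipschitz to one of these snowflakes (Conjecture 1.1 of \cite{FL}). Our main result is a counterexample.

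\begin{Th}\label{main}
There is a metric $d$ on $\R^2$, quasisymmetric to the Euclidean metric, such that $X=(\R^2,d)$ is proper and Ahlfors regular, and:\newline
(1) $X$ is uniformly bilipschitz homogeneous;\newline
(2) $X$ is quasi-invertible;\newline
(3) no nonempty open subset of $X$ is bilipschitz to an open subset of a snowflake of the Euclidean plane.
\end{Th}

The Euclidean plane is the only boundary in the list that is homeomorphic to $\R^2$, so the conjecture is false. The dimension cannot be lowered among manifolds: the conjecture holds for path connected spaces with a cut point \cite{FL}.

A homeomorphism is \emph{$C$-strongly quasim\"obius} if it increases cross ratios by at most the factor $C$. Freeman and Le Donne also asked whether a metric $n$-sphere on which such maps, with $C$ fixed, act transitively on triples must be bilipschitz to a snowflake of the round sphere (Question 1.10 in the arXiv version of \cite{FL}). They noted that this was open even for $n=2$. The answer is no.

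\begin{Th}\label{sphere}
There are a metric space $Z$ homeomorphic to $S^2$ and a constant $C$ such that any triple of distinct points of $Z$ can be sent to any other by a $C$-strongly quasim\"obius homeomorphism, but $Z$ is not bilipschitz to a snowflake of the round sphere.
\end{Th}

Both theorems follow from a statement about measures. We identify $\R^2$ with $\C$ and put $\hat\C=\C\cup\{\infty\}$.

\begin{Th}\label{measure}
There are a singular doubling measure $\mu$ on $\C$ and a constant $\Lambda$ with the following properties.\newline
(1) Given $z_1\ne z_2$ and $z_1'\ne z_2'$ in $\C$, there are $\lambda>0$ and a $\Lambda$-quasiconformal homeomorphism $g$ of $\C$ with $g(z_i)=z_i'$ and
\[\Lambda^{-1}\lambda\,\mu(E)\le\mu(gE)\le\Lambda\lambda\,\mu(E)\quad\text{for all Borel sets }E.\]
(2) There is a quasiconformal homeomorphism $\sigma$ of $\hat\C$ with $\Lambda^{-1}\le|z|\,|\sigma z|\le\Lambda$ for $z\ne0,\infty$, such that, for all Borel sets $E\subset\C\setminus\{0\}$,
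\[\Lambda^{-1}\mu(\sigma E)\le\int_E\frac{d\mu(z)}{\mu(B(0,|z|))^{2}}\le\Lambda\,\mu(\sigma E).\]
\end{Th}

The earlier results on this problem are positive ones. Freeman studied these spaces in \cite{F1}. In \cite{F2} he obtained bilipschitz models under the further assumption that the bilipschitz maps form a group. Freeman and Le Donne proved the analogue of their conjecture for isometries and exact inversions. They also showed that a space as in the conjecture which contains a curve is Ahlfors regular, and is linearly locally connected if it has no cut point \cite{FL}.

Our point of view resembles that of Xie's paper \cite{X}. There a quasim\"obius map is controlled in the quasihyperbolic geometry of a domain, and inversion and sphericalization (\cite{BK}, \cite{BHX}) put infinity on the same footing as the finite points. To construct our maps, we remove from the sphere the points whose images are prescribed, and correct a model map at unit quasihyperbolic scale in what remains. Homogeneity and invertibility are then two cases of one statement, Theorem \ref{correct}.

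The correction is a form of convex integration (\cite{MS}, \cite{Ki}). The measure $\mu$ is the square of Kahane's measure \cite{Ka}, and many affine maps with diagonal or antidiagonal derivative carry it to a multiple of itself. We cut the plane along short segments and insert thin lenses on which the map is of this kind. Every such derivative preserves the pair of axes, but the resulting map need not. That this can happen for planar homeomorphisms was found by Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite{KMSX}. The new point is that the lenses let us rescale the derivative at \emph{every} remaining point. This cancels the fluctuation of the density of $\mu$ from one scale to the next.

\section{Preliminaries}\label{s2}

This section collects the facts we need about quasiconformal maps and describes the measure. We write $|E|$ for length or area. For an open set $U\subsetneq\C$ we put $\delta_U(z)=\operatorname{dist}(z,\C\setminus U)$. All quasiconformal maps that we construct preserve orientation.

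The following is standard; see \cite{GO} and Chapter 3 of \cite{AIM}.

\begin{Th}\label{koebe}
Let $h:U\to V$ be a $K$-quasiconformal homeomorphism between proper open subsets of $\C$. Let $z\in U$ and $B=B(z,\delta_U(z)/2)$. Then $h$ is $\eta$-quasisymmetric on $\frac32B$, and the numbers $\diam hB$, $|hB|^{1/2}$ and $\delta_V(hz')$, $z'\in B$, are comparable. Here $\eta$ and the constants depend only on $K$.
\end{Th}

A \emph{stage} is a pair $(g,U)$, where $g$ is a quasiconformal homeomorphism of $\hat\C$ and $U\subsetneq\C$ is a nonempty open set with $gU\subset\C$. We always write $V=gU$.

\begin{Le}\label{glue}
Let $(g,U)$ be a stage. Let $g':U\to\C$ be locally Lipschitz, with $0<\|Dg'\|^2\le K\det Dg'$ a.e.\ and $|g'-g|\le\frac12\delta_V\circ g$. Extend $g'$ by $g$ outside $U$. Then $g'$ is a quasiconformal homeomorphism of $\hat\C$, $g'U=V$, and $Dg'=Dg$ a.e.\ outside $U$.
\end{Le}

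\begin{proof}
On $U$ the map $g'$ is quasiregular, hence open, discrete and sense preserving. The linear homotopy from $g$ to $g'$ is a proper homotopy of maps into $V$. So $g'$ has degree one and is a homeomorphism onto $V$. The extension is continuous by the bound on $|g'-g|$. The rest is Rickman's lemma (Lemma 2 of \cite{DH}): a homeomorphism that is quasiconformal off a compact set, and agrees on that set with a quasiconformal map, is quasiconformal and has the same derivative as that map a.e.\ on the set.
\end{proof}

\begin{Le}\label{mcshane}
Let $\mathcal B\subset\R^2$ be compact and convex, with support function $H$. Let $v$ be a Lipschitz function on a rectangle $N$ with $B(\nabla v,\tau)\subset\mathcal B$ a.e. Let $\gamma\subset N$ be compact, and let $\psi:\gamma\to\R$ satisfy $\psi(\zeta)-\psi(\zeta')\le H(\zeta-\zeta')$ and $|\psi-v|\le e$. Then there is a Lipschitz function $\hat v$ on $N$ with $\nabla\hat v\in\mathcal B$ a.e.\ and $|\hat v-v|\le e$, which equals $\psi$ on $\gamma$ and equals $v$ at distance at least $e/\tau$ from $\gamma$.
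\end{Le}

\begin{proof}
We use McShane's formulas
\[v^+(z)=\min_{\zeta\in\gamma}\,[\psi(\zeta)+H(z-\zeta)],\qquad v^-(z)=\max_{\zeta\in\gamma}\,[\psi(\zeta)-H(\zeta-z)].\]
These functions have gradient in $\mathcal B$ and equal $\psi$ on $\gamma$. Since $v(z)-v(\zeta)\le H(z-\zeta)-\tau|z-\zeta|$, we have $v^+\ge v-e+\tau\operatorname{dist}(\cdot,\gamma)$. Likewise $v^-\le v+e-\tau\operatorname{dist}(\cdot,\gamma)$. Take $\hat v=\max(v^-,\min(v,v^+))$.
\end{proof}

We now define the measure. Let $0<a\le1/100$; its value is fixed only in Section \ref{s4}. A \emph{triadic interval} has the form $[k3^n,(k+1)3^n]$ with $k,n\in\Z$, and a \emph{triadic rectangle} is a product of two of them. Let $\nu$ be the even measure on $\R$ with $\nu[0,1]=1$ that gives the three thirds of each triadic interval the proportions
\[\frac{1+a}3,\qquad\frac{1-2a}3,\qquad\frac{1+a}3\]
of its mass. Set $\mu=\nu\times\nu$. An affine map between triadic intervals multiplies $\nu$ by a constant, and $\mu$ is invariant under rotation by $\pi/2$. Since $\frac23\log(1+a)+\frac13\log(1-2a)<0$, the law of large numbers shows that $\nu$, and hence $\mu$, is singular. Also $\mu(B(0,r))$ is comparable to $r^Q$, where $Q=2-2\log_3(1+a)$.

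For a rectangle $R$ with sides parallel to the axes, put $\den R=\mu(R)/|R|$. We write $\den{z,r}$ when $R$ is the square with center $z$ and side $r$.

We use two comparison signs. We write $A\approx B$ if $\Lambda^{-1}\le A/B\le\Lambda$, and $A\sim B$ if $e^{-\Lambda a}\le A/B\le e^{\Lambda a}$. The constant $\Lambda$ may depend on the parameters of the statement being proved, \emph{but never on $a$}. The letter $C$ denotes absolute constants.

\begin{Le}\label{density}
Let $R,R'$ be rectangles whose sides have lengths in $[r/K,Kr]$ and whose distance is at most $Kr$. Then $\den R\sim\den{R'}$. In particular $\mu$ is doubling.
\end{Le}

\begin{proof}
It suffices to treat the densities $\nu(I)/|I|$ of intervals. The densities of a triadic interval and its parent have ratio $e^{O(a)}$. The same holds for adjacent triadic intervals of equal length, because the two end proportions are equal. This gives the claim for triadic intervals.

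A general interval $I$ is, up to its endpoints, the union of its maximal triadic subintervals. Let $I_0$ be a largest one. At most four of them have length $3^{-k}|I_0|$, and their densities are within $e^{Ca(k+1)}$ of that of $I_0$. Summing over $k$ shows that the densities of $I$ and $I_0$ have ratio $e^{O(a)}$.
\end{proof}

A \emph{copy map of mesh $\ell\in3^\Z$} is an increasing map of an interval that sends each triadic subinterval of length $\ell$ affinely onto a triadic interval.

\begin{Le}\label{copy}
Let $\ell\in3^\Z$, and let $I$ be an interval with endpoints in $2\ell\Z$. Suppose the difference quotients of $f:I\to\R$ lie in $[m,M]$, where $m>0$. Then there is a copy map $\psi$ on $I$ with slopes in $[m/4,4M]$, mesh at least $m\ell/(CM)$, and $|\psi-f|\le3M\ell$.
\end{Le}

\begin{proof}
Choose $\ell'\in3^\Z$ with $m\ell/300<\ell'\le m\ell/100$. For $x\in I\cap2\ell\Z$ let $\psi(x)$ be any point of $2\ell'\Z$ within $3\ell'$ of $f(x)$. Let $J$ be the interval between two consecutive such $x$, and $J'$ the interval between the corresponding values. Choose $\rho\in3^\Z$ with $\rho\le|J'|/|J|<3\rho$. Give $\psi$ the slope $3\rho$ on an initial part of $J$ of length $|J'|/(2\rho)-\ell$, and the slope $\rho$ on the rest. Then $\psi J=J'$. The break points are multiples of $\ell'/\rho$, and the values there are multiples of $\ell'$. So any power of $3$ below $\ell'/(4M)$ is a mesh.
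\end{proof}

For a stage $(g,U)$ we define the \emph{density ratio}
\[\omega(z)=\omega_{g,U}(z)=\frac{\den{gz,\delta_V(gz)}}{\den{z,\delta_U(z)}},\qquad z\in U.\]
If $g$ is $K$-quasiconformal on $U$, then Theorem \ref{koebe} and Lemma \ref{density} give
\begin{equation}\label{slow}
\omega(z')\sim\omega(z)\qquad\text{when }|z-z'|\le\delta_U(z)/2 .
\end{equation}
The next lemma says that $\omega$ does not drift near a set where $g$ copies $\mu$ exactly.

\begin{Le}\label{anchor}
Let $(g,U)$ be a stage with $g$ $K$-quasiconformal on $U$. Let $z\in U$, put $\delta=\delta_U(z)$, and let $\zeta\in\C\setminus U$ satisfy $|z-\zeta|=\delta$. Suppose $s/K\le\|Dg\|\le Ks$ a.e.\ on $B(z,\delta)$. Let $R_0\ni\zeta$ be a triadic rectangle with sides at least $\delta/K$. Let $W$ be an affine map of $R_0$ onto a triadic rectangle, with singular values in $[s/K,Ks]$ and $W\zeta=g\zeta$. Then $\omega(z)\sim\den{WR_0}/\den{R_0}$.
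\end{Le}

\begin{proof}
We have $|gz-g\zeta|\le Ks\delta$, and $\delta_V(gz)\approx s\delta$ by Theorem \ref{koebe}. Take a triadic rectangle $R$ with $\zeta\in R\subset R_0$ and sides $\approx\delta$. Then $WR$ contains $g\zeta$ and has sides $\approx s\delta$. By Lemma \ref{density}, $\omega(z)\sim\den{WR}/\den R$. This quotient equals $\den{WR_0}/\den{R_0}$, because $W$ multiplies both $\mu$ and area on $R_0$ by constants.
\end{proof}

\section{Refinements of oblique maps}\label{s3}

Here we prove the correction theorem used in Section \ref{s4}. Let $K\ge2$, and let $s$ be a positive continuous function on $U$. A stage $(g,U)$, with $Dg=(a_{ik})$, is \emph{$(K,s)$-oblique} if:

\medskip\noindent
(O1) $\frac12\le s(z')/s(z)\le2$ whenever $|z-z'|\le\delta_U(z)/K$;\newline
(O2) on each component of $U$, each $a_{ik}$ has a constant sign a.e., and a.e.
\[a_{11}a_{22}>0>a_{12}a_{21},\qquad s/K\le|a_{ik}|\le Ks.\]

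The model is rotation by $\pi/4$. The dilatation of $g$ on $U$ is bounded in terms of $K$, and $\delta_V\circ g\approx s\,\delta_U$ by Theorem \ref{koebe}.

A stage $(g',U')$ is an \emph{$(\eps,\Lambda)$-refinement} of $(g,U)$, relative to $s$, if the following hold. We write $\omega,\omega'$ for the two density ratios.

\medskip\noindent
(R1) $U'\subset U$, $g'=g$ outside $U$, and $g'$ is $\Lambda$-quasiconformal on $U$.\newline
(R2) $|g^{-1}g'(z)-z|\le\eps\,\delta_U(z)$ for $z\in U$.\newline
(R3) For $z\in U$, the disk $B(z,\eps\delta_U(z))$ contains a disk of radius $\delta_U(z)/\Lambda$ that misses $U'$.\newline
(R4) $\Lambda^{-1}\mu(g'E)\le\int_Es^2\omega\,d\mu\le\Lambda\,\mu(g'E)$ for Borel sets $E\subset U\setminus U'$.\newline
(R5) $e^{-\Lambda a}\le\omega'/\omega\le e^{\Lambda a}$ on $U'$.

\medskip
We always take $\eps\le1/10$. Condition (O1) passes from $U$ to $U'$. An $(\eps,\Lambda)$-refinement of an $(\eps,\Lambda)$-refinement is a $(3\eps,\Lambda')$-refinement, with $\Lambda'$ depending only on $\Lambda$.

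\begin{Le}\label{inverse}
Let $(g,U)$ be $(K,s)$-oblique, and put $h=g^{-1}$ and $\tilde s=1/(s\circ h)$. Then $(h,V)$ is $(K',\tilde s)$-oblique, with $K'=K'(K)$. Given $\eps$, there is $\eps'=\eps'(K,\eps)$ such that, if $(h',V')$ is an $(\eps',\Lambda)$-refinement of $(h,V)$ relative to $\tilde s$, then $(h'^{-1},h'V')$ is an $(\eps,\Lambda')$-refinement of $(g,U)$ relative to $s$, with $\Lambda'=\Lambda'(K,\eps,\Lambda)$.
\end{Le}

\begin{proof}
Up to sign and position, the entries of $(Dg)^{-1}$ are those of $Dg$ divided by $|a_{11}a_{22}|+|a_{12}a_{21}|$. This gives (O2), and (O1) follows from Theorem \ref{koebe}.

Condition (R1) is clear. By (R2) for $h'$ and Theorem \ref{koebe} for $h$, the map $h'$ sends $B(w,\eps'\delta_V(w))$ into $B(hw,\phi\,\delta_U(hw))$, where $\phi=\phi(K,\eps')\to0$ as $\eps'\to0$. This gives (R2). It also gives (R3), since $h'$ is quasisymmetric on that disk. Finally $\omega_{h,V}=1/(\omega\circ h)$, and the same identity holds for $h'$. By (O1) and \eqref{slow}, $s(hw)\approx s(h'w)$ and $\omega(hw)\sim\omega(h'w)$. Now (R4) and (R5) follow from the same conditions for $h'$.
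\end{proof}

The main step lowers one entry of the derivative to a prescribed size, at every point outside the new lenses.

\begin{Le}\label{one}
Let $(g,U)$ be $(K,s)$-oblique, with $m_{ik}s\le|a_{ik}|\le M_{ik}s$ a.e., where $m_{ik},M_{ik}\in[1/K,K]$. Let $1/K\le\kappa\le m_{11}/4$ and $\eps>0$. Then $(g,U)$ has an $(\eps,\Lambda)$-refinement $(g',U')$, with $\Lambda=\Lambda(K,\eps)$, such that a.e.\ on $U'$ the entries $a'_{ik}$ of $Dg'$ have the same signs as before and
\[\frac{\kappa s}{100}\le|a_{11}'|\le100\kappa s,\qquad\frac{m_{ik}s}{100}\le|a'_{ik}|\le100M_{ik}s\quad\text{for }(i,k)\ne(1,1).\]
The same holds with any other entry in the role of $a_{11}$.
\end{Le}

\begin{proof}
Composing with rotations by multiples of $\pi/2$ on either side permutes the entries transitively and preserves all our conditions. So we treat $a_{11}$. We work on one component of $U$ and, replacing $g$ by $-g$ if necessary, assume $a_{11},a_{22}>0$. Write $g=(u,v)$. We choose $t\in3^\Z$ small in terms of $K$ and $\eps$, and then $\eta>0$ small in terms of $K$ and $t$.

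Take a Whitney family of closed squares $S_j$, with centers $z_j$ and sides $r_j\in3^\Z$, with the following properties. The squares $\frac13S_j$ cover $U$. We have $3S_j\subset B(z_j,\delta_U(z_j)/K)$ and $r_j\ge\delta_U(z_j)/(CK)$. Each $3S_j$ meets at most $C$ others, and these have sides within a factor $C$ of $r_j$. Take a partition of unity $\chi_j$ supported in $S_j$, with $|\nabla\chi_j|\le C/r_j$ and $\chi_j\ge1/C$ on $\frac13S_j$.

Put $s_j=s(z_j)$ and $h_j=tr_j$. On $3S_j$ we have $m_{ik}s_j/2\le|a_{ik}|\le2M_{ik}s_j$ a.e. By continuity, these bounds and the signs hold for the difference quotients of $u$ and $v$ along \emph{every} horizontal or vertical segment in $3S_j$.

For each $j$ choose a family of vertical lines $x\in o_j+h_j\Z$. The offsets $o_j$ can be chosen one after another so that the lines of two families are at distance at least $h_j/C$ whenever the corresponding squares $3S_j$ and $3S_k$ meet. Indeed, the earlier neighbors of $S_j$ occupy at most $C$ residue classes modulo $h_j$. A \emph{cut} is the intersection of $S_j$ with a line of its own family. The cuts $\gamma$ have pairwise disjoint rectangular neighborhoods $N_\gamma$ with margin $h_j/C$.

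\medskip\noindent
{\bf Step 1: the first coordinate.} On $S_j$ put
\[u_j(x,y)=u(x^-,y)+\kappa s_j(x-x^-),\]
where $x^-$ is the largest point of $o_j+h_j\Z$ not exceeding $x$. Let $\hat u=\sum\chi_ju_j$. We have $|u_j-u|\le CKs_jh_j$. Off the cuts,
\[\nabla\hat u=\sum\chi_j\nabla u_j+\sum(u_j-u)\nabla\chi_j ,\]
and the second sum is $O(Kts)$. Here $\partial_xu_j=\kappa s_j$, and $\partial_yu_j$ obeys the same bounds as $a_{12}$ on $3S_j$.

Along a cut $\gamma=\{x_0\}\times I$ of $S_j$, the function $\hat u$ has left and right limits $\hat u_-(y)$ and $\hat u_+(y)$. They are $CKs_j$-Lipschitz, and
\begin{equation}\label{jump}
\hat u_+-\hat u_-=\chi_j\,[u(x_0,y)-u(x_0-h_j,y)-\kappa s_jh_j]\ge\chi_j\,m_{11}s_jh_j/4 .
\end{equation}
They agree at the ends of $I$. Beyond these ends we put $\hat u_\pm(y)=\hat u(x_0,y)$.

\medskip\noindent
{\bf Step 2: the second coordinate.} Fix a cut $\gamma$ as above. Lemma \ref{copy} gives a copy map $\psi$, defined on the $y$-range of $2S_j$, with mesh $\approx r_j$, slopes in $[m_{22}s_j/8,\,8M_{22}s_j]$, and $|\psi(y)-v(x_0,y)|\le\eta s_jh_j$. Let $\mathcal B$ be the rectangle of vectors $(\xi_1,\xi_2)$ such that $\xi_1$ has the sign of $a_{21}$ and
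\[m_{21}s_j/4\le|\xi_1|\le4M_{21}s_j,\qquad m_{22}s_j/8\le\xi_2\le8M_{22}s_j .\]
Apply Lemma \ref{mcshane} in $N_\gamma$ with $\tau=s_j/(4K)$. For small $\eta$, the resulting function equals $v$ near $\partial N_\gamma$. Doing this for every cut, we obtain a locally Lipschitz function $\hat v$ on $U$. It equals $\psi(y)$ on each cut $\gamma$, has gradient in $\mathcal B$ on $N_\gamma$, and equals $v$ outside the sets $N_\gamma$.

\medskip\noindent
{\bf Step 3: the lenses.} Choose $D,\ell\in3^\Z$ with $s_j/\eta^2\le D<3s_j/\eta^2$ and $\eta^2r_j/3<\ell\le\eta^2r_j$. Choose $T(x)=Dx+b$ with $b\in D\ell\Z$ and $|T(x_0)-u(z_j)|\le D\ell$. Then $T$ is a copy map of mesh $\ell$. Put $f_\pm=T^{-1}\circ\hat u_\pm$. For small $\eta$,
\[|f_\pm-x_0|\le CK\eta^2r_j\le\eta h_j,\qquad|f_\pm'|\le CK\eta^2\le\eta .\]
The \emph{lens} of $\gamma$ is
\[L_\gamma=\{(x,y):y\in I,\ f_-(y)\le x\le f_+(y)\}.\]

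Take a cutoff function $\theta$ supported in $N_\gamma$, with $\theta=1$ on $\gamma$ and $|\nabla\theta|\le C/h_j$. On $N_\gamma\setminus\gamma$ define
\[F(x,y)=\big(x+\theta(x,y)(f_\pm(y)-x_0),\ y\big),\]
where the sign is that of $x-x_0$. The two formulas agree beyond the ends of $\gamma$. We have $DF=\mathrm{Id}+O(\eta)$, and $F$ is a homeomorphism of $N_\gamma\setminus\gamma$ onto $N_\gamma\setminus L_\gamma$. Extend $F$ by the identity outside the sets $N_\gamma$. Now set
\[U'=U\setminus\bigcup L_\gamma,\qquad g'=(\hat u,\hat v)\circ F^{-1}\ \text{ on }U',\qquad g'=W_\gamma\ \text{ on }L_\gamma,\]
where $W_\gamma(x,y)=(T(x),\psi(y))$. On the two sides of $L_\gamma$, both definitions give $(\hat u_\pm(y),\psi(y))$. So $g'$ is locally Lipschitz in $U$.

\medskip\noindent
{\bf Step 4: verification.} On $U'$, Steps 1 and 2 give the required signs and bounds with $16$ in place of $100$, up to additive errors $O(K(t+\eta)s)$. These errors are absorbed when $t$ and $\eta$ are small. On a lens, $Dg'$ is diagonal with positive entries $\approx s_j$. Also $|g'-g|\le CKs_jh_j$ on $S_j$, while $\delta_V\circ g$ is comparable to $s_jr_j$ there, with a constant depending only on $K$. For small $t$, Lemma \ref{glue} and Theorem \ref{koebe} therefore give (R1) and (R2).

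Each $z\in\frac13S_j$ is within $h_j$ of a cut of $S_j$ passing through $\frac13S_j$. There $f_+-f_-\approx r_j$, by \eqref{jump}. This gives (R3).

The lens $L_\gamma$ is covered by triadic rectangles $R_0$, with sides $\approx r_j$, that $W_\gamma$ maps affinely onto triadic rectangles. The images have sides $\approx s_jr_j$ and meet $g'L_\gamma$. By Lemma \ref{density},
\begin{equation}\label{ratio}
\den{W_\gamma R_0}/\den{R_0}\sim\omega(z_j).
\end{equation}
So $W_\gamma$ multiplies $\mu$ on $R_0$ by a constant $\approx s_j^2\omega(z_j)$. This is (R4).

Finally let $z\in U'$. By (R3), a nearest point $\zeta$ of $\C\setminus U'$ lies on a lens $L_\gamma$ and within $\eps\delta_U(z)$ of $z$. Apply Lemma \ref{anchor} to $(g',U')$ and a rectangle $R_0\ni\zeta$. With \eqref{ratio} and \eqref{slow} it gives $\omega'(z)\sim\omega(z)$, which is (R5).
\end{proof}

Put $C_0=10^8$.

\begin{Le}\label{reset}
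Every $(K,s)$-oblique stage has a $(1/10,\Lambda)$-refinement that is $(C_0,s)$-oblique in the sense of (O2). Here $\Lambda=\Lambda(K)$.
\end{Le}

\begin{proof}
We first make an observation. Suppose all entries of an oblique stage have absolute value at least $10^7\kappa s$, and enlarge $K$ so that $\kappa\ge1/K$. Apply Lemma \ref{one} to the four entries in turn, enlarging $K$ each time. Before its turn an entry has dropped by a factor of at most $10^6$, so the lemma applies. We obtain a refinement, with any prescribed $\eps$, in which all entries have absolute value in $[\kappa s/C_0,\,C_0\kappa s]$.

Apply the observation to $(g^{-1},V)$ and $\tilde s$, with $\kappa$ and $\eps$ small in terms of $K$, and invert the result. By Lemma \ref{inverse} we get a refinement $(g_1,U_1)$ of $(g,U)$. We may assume that its parameter $\eps$ is at most $\min(1/K,1/30)$. Then (O1) and (R2) show that $\tilde s(g_1z)s(z)\in[\frac12,2]$. Hence the entries of $Dg_1$ on $U_1$ have absolute value between $s/(4C_0^3\kappa)$ and $C_0^3s/\kappa$. For small $\kappa$ the lower bound is at least $10^7s$. Now apply the observation to $(g_1,U_1)$, with $1$ in place of $\kappa$ and $\eps=1/30$.
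\end{proof}

\begin{Th}\label{correct}
For each $K\ge2C_0$ there are $a_0>0$ and $\Lambda$ such that the following holds when $a\le a_0$. Let $(g_0,U_0)$ be a stage with density ratio $\omega_0$. Let $\lambda$ be a positive continuous function on $U_0$ with $\frac12\le\lambda(z')/\lambda(z)\le2$ whenever $|z-z'|\le\delta_{U_0}(z)/K$. Suppose (O2) holds with $s=(\lambda/\omega_0)^{1/2}$. Then there is a quasiconformal homeomorphism $g$ of $\hat\C$ such that:\newline
(1) $g=g_0$ outside $U_0$, and $g$ is $\Lambda$-quasiconformal on $U_0$;\newline
(2) $|g_0^{-1}g(z)-z|\le\delta_{U_0}(z)/2$ for $z\in U_0$;\newline
(3) $\Lambda^{-1}\mu(gE)\le\int_E\lambda\,d\mu\le\Lambda\,\mu(gE)$ for Borel sets $E\subset U_0$.
\end{Th}

\begin{proof}
We construct stages $(g_n,U_n)$, with density ratios $\omega_n$, that satisfy (O2) with the constant $K$ and the function $s_n=(\lambda/\omega_n)^{1/2}$. Suppose $(g_n,U_n)$ is given. If $a_0$ is small, then \eqref{slow} and the hypothesis on $\lambda$ give (O1) for $s_n$. Let $(g_{n+1},U_{n+1})$ be the refinement from Lemma \ref{reset}. If $a_0$ is small, then (R5) gives $\frac12\le s_{n+1}/s_n\le2$. Since $2C_0\le K$, the induction continues. The conditions on $a_0$ and the constant $\Lambda$ of the refinements do not depend on $n$.

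By (R3), $\delta_{U_n}\le10^{-n}\delta_{U_0}$. So (R2) gives the estimate (2) for every $g_n$. By (R1) and Rickman's lemma, the maps $g_n$ are uniformly quasiconformal, and $\Lambda$-quasiconformal on $U_0$. A subsequence converges to a quasiconformal homeomorphism $g$. It satisfies (1) and (2), and equals $g_n$ outside $U_n$.

Since $s_n^2\omega_n=\lambda$, condition (R4) gives (3) for Borel subsets of each $U_n\setminus U_{n+1}$. It remains to consider $Y=\bigcap U_n$. By (R3), each point of $Y$ is the center of arbitrarily small disks that contain a disk of comparable radius missing $Y$. The same holds for $gY$, since $g$ is locally quasisymmetric. The density theorem for the doubling measure $\mu$ now gives $\mu(Y)=\mu(gY)=0$.
\end{proof}

\section{Proof of the main results}\label{s4}

We now construct the model maps and prove the three theorems of the Introduction.

\medskip\noindent
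{\bf Proof of Theorem \ref{measure}.}
We show that the model maps satisfy the hypotheses of Theorem \ref{correct} with an absolute constant $K$, for all small $a$. We then fix $a\le a_0(K)$.

\medskip\noindent
{\bf Part (1).} Let $\theta$ be the argument of $(z_2'-z_1')/(z_2-z_1)$. Every angle is the sum of two angles that lie in $[\pi/8,3\pi/8]$ modulo $\pi/2$. By composing two maps, we may assume that $\theta$ is such an angle.

For $z\in\C$ put $m_z(r)=r^2\den{z,r}$ when $r\in3^\Z$, and interpolate so that $\log m_z$ is linear in $\log r$ between these values. By Lemma \ref{density}, $m_z(r)\approx\mu(B(z,r))$ and $rm_z'(r)/m_z(r)=2+O(a)$. Set
\[r_0=|z_2-z_1|,\qquad\rho=|z_2'-z_1'|/r_0,\qquad\lambda=m_{z_1'}(\rho r_0)/m_{z_1}(r_0).\]
Define radial maps $P$ and $S$ by
\begin{align*}
P(z_1+re^{i\varphi})&=z_1'+R(r)e^{i(\varphi+\theta)},& m_{z_1'}(R(r))&=\lambda\,m_{z_1}(r),\\
S(z_2+re^{i\varphi})&=z_2+R_*(r)e^{i\varphi},& m_{z_2'}(\rho R_*(r))&=\lambda_*m_{z_2}(r).
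\end{align*}
The second line is used for $r\le r_0/2$, and $S$ is the identity elsewhere. The constant $\lambda_*$ is chosen so that $R_*(r_0/2)=r_0/2$. Doubling gives $\lambda_*\approx\lambda$.

Let $g_0=P\circ S$ and $U_0=\C\setminus\{z_1,z_2\}$. Then $g_0(z_i)=z_i'$. Both $rR'/R$ and $rR_*'/R_*$ are $1+O(a)$. So $Dg_0$ is a positive multiple of a matrix within $O(a)$ of rotation by $\theta$. In particular its four entries have the signs required in (O2), and each is comparable to $\|Dg_0\|\approx\delta_{V_0}(g_0z)/\delta_{U_0}(z)$, where $V_0=g_0U_0$. Hence
\[\|Dg_0(z)\|^2\,\omega_0(z)\approx\frac{\mu(B(g_0z,\delta_{V_0}(g_0z)))}{\mu(B(z,\delta_{U_0}(z)))}\approx\lambda .\]
The last comparison follows from the definition of $R_*$ inside $B(z_2,r_0/2)$, where $\|DP\|\approx\rho$, and from the definition of $R$ outside that disk. Thus (O2) holds with $s=(\lambda/\omega_0)^{1/2}$. Theorem \ref{correct} gives the required map, since points have measure zero.

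\medskip\noindent
{\bf Part (2).} Let $G(z)=e^{i\pi/4}/z$. Its derivative is real or imaginary exactly on the eight rays $\arg z\in\pi/8+(\pi/4)\Z$. None of them is parallel to an axis. Let $U_0$ be the complement in $\C$ of the closed rays. On each of the eight sectors of $U_0$, the entries of $DG$ have the signs required in (O2), but two of them tend to zero at each ray. We modify $G$ near the rays.

Fix a ray $\Gamma\subset\{y=mx\}$. Composing $G$ with a rotation by a multiple of $\pi/2$, we may assume $G'>0$ on $\Gamma$. Near $\Gamma$ write $G=(u,v)$ with $u=A(t)/x$ and $t=y/x$. The function $\partial_yu=A'(t)/x^2=-\operatorname{Im}G'$ has a simple zero at $t=m$. So $A'(m)=0\ne A''(m)$. Also $f(x)=A(m)/x$ has $f'=\operatorname{Re}G'>0$ along $\Gamma$.

For small $\tau>0$, let $\tilde A$ be obtained from $A$ by replacing it with its chords on $[m-\tau,m]$ and $[m,m+\tau]$. On each of these intervals $\tilde A'$ has the sign of $A'$ and is of size comparable to $\tau$.

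Let $\eta$ be much smaller than $\tau^2$. Apply Lemma \ref{copy} to $f$ on the interval $\pm[2,6]$ that lies in the $x$-range of $\Gamma$. In its proof we may choose $\psi(\pm2)\in6\ell'\Z$ and $\psi(\pm6)=\psi(\pm2)/3$. Extend by the rule $\psi_1(3x)=\psi_1(x)/3$. We obtain a function $\psi_1$ on a half-line that is locally a copy map of mesh $\approx|x|$, with
\[f'/36\le\psi_1'\le36f',\qquad|\psi_1-f|\le\eta/|x|.\]
Take $0\le\chi\le1$ supported in $[m-\tau,m+\tau]$, with $\chi(m)=1$ and $|\chi'|\le2/\tau$. Replace $u$ by
\[u_0=\tilde A(t)/x+\chi(t)\,(\psi_1(x)-f(x)).\]
For $|t-m|<\tau$ we have
\begin{align*}
\partial_xu_0&=(1-\chi)f'+\chi\psi_1'+O(\tau+\eta/\tau)/x^2,\\
\partial_yu_0&=\big(\tilde A'(t)+O(\eta/\tau)\big)/x^2 .
\end{align*}
We fix $\tau$ and then $\eta$ as small absolute constants. Both derivatives then keep their signs and have size $\approx|z|^{-2}$. On $\Gamma$ we have $u_0=\psi_1(x)$. Modify $v$ in the same way, with $x$ and $y$ exchanged, so that it equals $\psi_2(y)$ on $\Gamma$.

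Doing this at all eight rays gives a map $g_0$ with $|g_0-G|\le|G|/2$. By Lemma \ref{glue}, applied to $(G,\C\setminus\{0\})$, it is a quasiconformal homeomorphism of $\hat\C$. The entries of $Dg_0$ on $U_0$ have the signs required in (O2) and size $\approx|z|^{-2}$. The map $g_0$ does not depend on $a$.

For $z\in U_0$, a nearest point $\zeta$ of $\C\setminus U_0$ lies on a ray, and $|\zeta|\approx|z|$. Apply Lemma \ref{anchor} with an affine piece of $(\psi_1,\psi_2)$ at $\zeta$, rotated back. With Lemma \ref{density} it gives
\[\omega_0(z)\approx\frac{\den{0,1/|z|}}{\den{0,|z|}}\approx|z|^{4-2Q}.\]
Put $\lambda(z)=|z|^{-2Q}\approx\mu(B(0,|z|))^{-2}$. Then $(\lambda/\omega_0)^{1/2}\approx|z|^{-2}$, so Theorem \ref{correct} applies. Let $\sigma$ be the resulting map. Conclusion (2) of that theorem gives $|\sigma z|\approx1/|z|$. The rays and their images are graphs of strictly monotone functions. They are $\mu$-null by Fubini's theorem, since $\nu$ has no atoms. So conclusion (3) holds for all Borel sets in $\C\setminus\{0\}$.
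\qed

\medskip\noindent
{\bf Proof of Theorem \ref{main}.}
Since $\mu$ is doubling, there are $\beta>0$ and a metric $d$ on $\C$ with
\[d(z,z')\approx\mu(B(z,|z-z'|))^\beta ;\]
see Proposition 14.5 of \cite{H}. The identity map is quasisymmetric from the Euclidean metric to $d$. The space $X=(\C,d)$ is unbounded and proper, and $\mu$ is Ahlfors regular on it, of dimension $1/\beta$.

Let $g$ be as in Theorem \ref{measure} (1). It is uniformly quasisymmetric, so
\[\mu(B(gz,|gz-gz'|))\approx\mu(gB(z,|z-z'|)).\]
Therefore
\begin{equation}\label{similar}
d(gz,gz')\approx\lambda^\beta d(z,z')\qquad\text{for all }z,z'.
\end{equation}
Given $z_1$ and $z_1'$, choose $z_2,z_2'$ with $d(z_1,z_2)=d(z_1',z_2')=1$. Then $\lambda\approx1$, which proves (1).

For (2), let $\sigma$ be as in Theorem \ref{measure} (2), and let $0<|z|\le|z'|$. Suppose first that $|z-z'|\le|z|/2$. Theorem \ref{koebe} on $\C\setminus\{0\}$ gives
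\[\mu(B(\sigma z,|\sigma z-\sigma z'|))\approx\mu(\sigma B(z,|z-z'|))\approx\frac{\mu(B(z,|z-z'|))}{\mu(B(0,|z|))^2}.\]
This is the required estimate at $p=0$, because $d(z,0)\approx d(z',0)$.

Now suppose $|z-z'|>|z|/2$. Then $|z-z'|\approx|z'|$, so $d(z,z')\approx d(z',0)$. The set $\sigma B(z,|z|/2)$ misses $\sigma z'$ and contains a disk about $\sigma z$ of radius $\approx1/|z|$. Hence $|\sigma z-\sigma z'|\approx1/|z|\approx|\sigma z|$, and
\[d(\sigma z,\sigma z')\approx|z|^{-Q\beta}\approx\frac1{d(z,0)}\approx\frac{d(z,z')}{d(z,0)d(z',0)}.\]
This proves (2).

For (3), suppose $\Phi$ is a bilipschitz homeomorphism from an open subset of $X$ onto an open subset of $(\C,|\cdot|^\alpha)$. For the Euclidean metric $\Phi$ is quasisymmetric, hence quasiconformal. So for all small squares $S$ near a given point,
\[|\Phi S|\approx(\diam\Phi S)^2\approx\mu(S)^{k},\qquad k=2\beta/\alpha.\]
Divide such a square into $n^2$ equal squares $S_i$. Then $\sum\mu(S_i)^k\approx|\Phi S|$ and $\sum\mu(S_i)=\mu(S)$, while $\max\mu(S_i)\to0$ as $n\to\infty$. This forces $k=1$. Thus $\mu(S)\approx\int_S|\det D\Phi|$ for all these squares, and $\mu$ is absolutely continuous near the point. But $\mu$ is singular and has full support.
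\qed

\medskip\noindent
{\bf Proof of Theorem \ref{sphere}.}
Let $Z=(X\cup\{\infty\},\hat d)$ be the sphericalization of $X$ at $0$ (\cite{BK}, \cite{BHX}; see also \cite{X}). Its metric satisfies
\[\hat d(z,z')\approx\frac{d(z,z')}{(1+d(z,0))(1+d(z',0))}.\]
So $Z$ is a $2$-sphere, and its cross ratios are comparable to those of $d$. It follows that $\sigma$ and the maps satisfying \eqref{similar} extend to strongly quasim\"obius homeomorphisms of $Z$, with a uniform constant. So do their inverses.

Take a triple of distinct points of $Z$. If the first point is not $\infty$, send it to $0$ by a map from Theorem \ref{measure} (1), and then to $\infty$ by $\sigma$. One more map from Theorem \ref{measure} (1) sends the other two points to $0$ and $1$. This proves the transitivity on triples.

On bounded subsets of $X$ the metrics $\hat d$ and $d$ are comparable, and the round sphere is locally bilipschitz to the plane. So Theorem \ref{main} (3) shows that $Z$ is not bilipschitz to a snowflake of the round sphere.
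\qed

\section{Remark and open questions}\label{s5}

We close by explaining how our example fits with the results for groups in \cite{F2}, and by listing what remains open.

The space $X$ has no transitive \emph{group} of uniformly bilipschitz homeomorphisms. Such a group would be uniformly quasiconformal. By the theorem of Sullivan and Tukia \cite{T}, a quasiconformal map $\Phi$ of $\C$ would conjugate it to a group of Euclidean similarities. These would be isometries, since the powers of a strict contraction are not uniformly bilipschitz. By transitivity, $\Phi_*\mu$ would give comparable mass to all disks of the same radius, and so would be comparable to area. But $\Phi$ preserves null sets and $\mu$ is singular.

The exponent $\beta$ in the definition of $d$ may be small, and we make no claim that $X$ contains rectifiable curves.

\begin{question}
Does the conjecture of Freeman and Le Donne hold for quasiconvex spaces?
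\end{question}

Lemma \ref{one} is planar: it uses that each entry of a $2\times2$ matrix belongs to a diagonal or antidiagonal pair. We have therefore not answered the question on $n$-spheres for $n\ge3$.

\begin{question}
Does Theorem \ref{sphere} hold with $S^n$ in place of $S^2$, for $n\ge3$?
\end{question}

\end{document}
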